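\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\par\nopagebreak\medskip}
\newcommand{\claim}[1]{\par\smallskip\noindent{\em #1}\par\smallskip}

\begin{document}
\title{\normalsize\bf TRANSITION GRAPHS OF TWO-LOCAL QUBIT HAMILTONIANS\\
AND THEIR GEOMETRIC PHASES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The transition graph of a Hamiltonian joins two basis vectors when the
matrix element between them is nonzero. For an arbitrary two-local
Hamiltonian on $n$ qubits, every connected component of this graph is
shown to have diameter $O(n^6)$. It is deduced that deciding whether
such a Hamiltonian has vanishing geometric phase, that is, whether a
diagonal unitary makes it stoquastic, is coNP-complete. This solves a
problem of Karakashian and Hen. For two-local qutrit Hamiltonians and
three-local qubit Hamiltonians the diameter can be exponential.

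\noindent{\bf Running title}: Two-local transition graphs
\end{abstract}

\head{I. Introduction}

The signs of the off-diagonal matrix elements of a Hamiltonian largely
decide whether it can be simulated by quantum Monte Carlo methods. No
sign problem arises for a stoquastic Hamiltonian \cite{BDOT}, all of
whose off-diagonal elements are nonpositive. Nor does one arise if this
form can be reached by attaching phases to the basis vectors, as
Marshall did for bipartite antiferromagnets by means of a sublattice
parity operator \cite{Marshall}. Such phases exist precisely when every
cycle of the transition graph has vanishing geometric phase \cite{Hen}.
Curing the signs by rotations of individual qubits is known to be
NP-hard \cite{MLH, Klassen}. A general diagonal unitary has
exponentially many parameters, so for it even an upper bound on the
complexity requires some understanding of the transition graph.

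That graph is of interest for other reasons too. Its components are the
sectors studied in Hilbert space fragmentation \cite{Sala} and in
kinetically constrained spin models \cite{CMRT}. Graphs defined by
local moves on bit strings often have exponential diameter and
PSPACE-complete reachability problems \cite{HD, GKMP}. Polynomial
bounds are known for particular kinds of moves, such as pebble motion
\cite{KMS} and bit flips among the solutions of a 2-CNF formula
\cite{GKMP}. A general two-local qubit Hamiltonian is not covered by
these results, since its terms can cancel, and the freedom of one qubit
to flip may then depend on all the others. Karakashian and Hen proved
that recognizing vanishing geometric phase is coNP-hard for two-local
spin-$\frac12$ Hamiltonians. They asked whether the problem belongs to
coNP, and whether the isometric cycles of the transition graph have
polynomial length \cite[Section 9, Problem 1]{KH}.

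Here both questions are answered in the affirmative. We prove that any
two configurations in the same sector of a two-local Hamiltonian on $n$
qubits are joined by at most $122n^6$ transitions. Nothing is assumed
about the coefficients or the geometry of the interactions. The proof
does not classify the sectors or their conserved quantities. It moves
each configuration quickly to one of polynomially many standard ones,
and its main step is a rigidity property of the configurations at which
this process gets stuck. The elementary fact that mobility spreads from
a spin to the spins it controls is familiar from the bootstrap
percolation analysis of constrained models \cite{CMRT}; we prove the
version that we need.

Section II describes the transition graph and reduces it to a system of
interacting counters. Section III establishes the bound on the
diameter. Section IV applies it to geometric phases, and shows that the
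bound fails when either the locality or the local dimension is raised.

\head{II. Transition Graphs}

Let $H$ be a Hermitian operator on $(\mathbb C^2)^{\otimes n}$ which is
a sum of terms, each acting on at most two qubits. We call the qubits
{\em sites}, and the elements $x\in\{0,1\}^n$ {\em configurations}. The
{\em transition graph} $\Gamma$ has the configurations as vertices,
with $x\ne x'$ adjacent when $\langle x'|H|x\rangle\ne0$. Its connected
components are the {\em sectors}.

An edge of $\Gamma$ changes one bit or two. Write $x[s\to\epsilon]$ for
$x$ with the bit at $s$ set to $\epsilon$. Every function of one bit is
affine, so
\begin{equation}\label{affine}
f_s(x):=\langle x[s\to1]|H|x[s\to0]\rangle
      =a_s+\sum_r b_{sr}x_r,\qquad b_{ss}=0,
\end{equation}
for certain complex numbers $a_s$, $b_{sr}$. Flipping the site $s$ of
$x$ gives an edge exactly when $f_s(x)\ne0$.

The matrix element for flipping two sites depends only on the bits at
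those two sites. Thus a pair of sites may permit the {\em exchange}
$01\leftrightarrow10$, the move $00\leftrightarrow11$, both, or
neither. Join two sites if they permit at least one of these double
flips, and call the connected components {\em clusters}. An isolated
site is a cluster. The configurations of a cluster fall into
equivalence {\em classes} under the permitted double flips.

\claim{{\rm(A)} Consider a cluster with $m$ sites. After the labels $0$
and $1$ are interchanged at suitable sites, its classes are either the
$m+1$ sets of configurations of given Hamming weight, or the two sets
of given parity. The second case occurs only for $m\ge2$. Two
configurations in one class are joined by at most $2m^2$ double flips.}

Choose a spanning tree of the cluster. Relabelling one end of a pair
interchanges the two kinds of double flip, so we may arrange that every
edge of the tree permits the exchange. If $x_p=1$ and $x_{p'}=0$, these
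two bits can be transposed, with no other net change, by as many
exchanges as there are edges on the tree path from $p$ to $p'$. Indeed,
the path has consecutive sites $q,q'$ with $x_q=1$, $x_{q'}=0$.
Exchange them, and then, by induction, transpose $p,q$ if $p\ne q$, and
$q',p'$ if $q'\ne p'$. Hence configurations of equal weight are joined
by at most $m(m-1)/2$ exchanges.

If no pair permits $00\leftrightarrow11$ in the new labels, the weight
is conserved, and we are in the first case. Otherwise a weight at most
$m-2$ can be raised by two, using at most two transpositions to empty
such a pair and one move to fill it. This is needed at most $m/2$
times, and parity is always conserved. This proves (A).

We adopt the new labels; the functions $f_s$ remain affine. The classes
of a cluster are numbered $0,1,\ldots$ by weight or by parity, and are
called {\em adjacent} if their numbers are consecutive. Two properties
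follow at once from (A).

\begin{itemize}
\item[(A1)] A single flip always leads to an adjacent class. Given two
adjacent classes and any site $s$ of the cluster, some configuration of
the first class is carried into the second by flipping $s$.
\item[(A2)] If a bit $x_s$ is constant on the union of two classes, not
assumed distinct, then the two coincide, and this class has only one
adjacent class.
\end{itemize}

A {\em state} $y=(y_c)$ is a choice of a class for every cluster $c$.
We identify $y$ with the product of these classes, which is a set of
configurations, and write $y_L$ for the product over a set $L$ of
clusters. A {\em step} of $c$ replaces $y_c$ by an adjacent class. The
step is {\em open} at $y$ if it is realized by flipping some site
$s\in c$ of some $x\in y$ with $f_s(x)\ne0$. Otherwise it is
{\em closed}. The reverse of an open step is open. We say that $c$ is
{\em mobile} at $y$ if it has an open step there, that is, if
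$f_s(x)\ne0$ for some $s\in c$ and $x\in y$. Paths and distances between
states will always refer to open steps.

The sectors correspond to the connected components of the graph of
states. By (A), if two states are at distance $\lambda$, then any
configurations in them are at distance at most
\begin{equation}\label{lift}
\lambda+2n^2(\lambda+1)
\end{equation}
in $\Gamma$. It therefore suffices to study states.

For distinct clusters $c,d$, say that $d$ {\em controls} $c$, and write
$d\to c$, if $b_{sr}\ne0$ for some $s\in c$ and $r\in d$. This defines
the {\em control digraph}. If $d$ does not control $c$, the class of
$d$ has no influence on which steps of $c$ are open. In the opposite
case we have the following alternative.

\claim{{\rm(B)} Suppose that $d\to c$, and that $y,y'$ differ by one
step of $d$, open or not. Then each step of $c$ from the class $y_c$ is
open at $y$ or at $y'$.}

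Take $s\in c$, $r\in d$ with $b_{sr}\ne0$. By (A1) there is $x\in y$ for
which flipping $s$ realizes the given step of $c$, and flipping $r$
leads into $y'$. The latter flip changes $f_s$ by $\pm b_{sr}$, so $f_s$
cannot vanish both before and after it.

\claim{{\rm(C)} Let $d_0\to d_1\to\cdots\to d_k$, $k\ge1$, be a path of
distinct clusters with $d_0$ mobile. Any prescribed step of $d_k$ can
be made open by performing at most one open step in each of
$d_0,\ldots,d_{k-1}$.}

Suppose that the step is closed, and perform an open step of the last
mobile cluster $d_i$ among $d_0,\ldots,d_{k-1}$. If $i=k-1$, (B)
finishes the proof. Otherwise (B) shows that $d_{i+1}$ has become
mobile, and we apply induction to the shorter path beginning there.

Now let $U$ be a set of clusters, and restrict the control digraph to
$U$. A {\em source} of $U$ is a strongly connected component which
receives no arrow from the rest of $U$. Call a state {\em $U$-live} if
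each source of $U$ contains a mobile cluster. Open steps in $U$
preserve this property: a cluster that has just moved is mobile, and a
source is unaffected by steps in the rest of $U$.

\claim{{\rm(D)} Let $U$ have at most $N$ sites, and let $W$ be the
union of its sources. Starting from a $U$-live state, one can give the
clusters of $U\setminus W$ any prescribed classes, with no other net
change, by at most $2N^2$ open steps in $U$.}

Treat the clusters $c\in U\setminus W$ in order of decreasing distance
from $W$ within $U$. A shortest path from $W$ to $c$ meets no cluster
already treated. Whenever we need a step of $c$, we extend this path
backwards inside its source to a mobile cluster, and apply (C). Each
required step then costs at most $N$ steps, and at most $N$ steps are
required altogether. Finally we undo, in reverse order, all the steps
made in $W$. These reversed steps are open, because no cluster of
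$U\setminus W$ controls a cluster of $W$.

\head{III. Diameters of Sectors}

By (D), all the difficulty lies in the sources. Let $Q$ be a set of
clusters, with $N$ sites in all, on which the control digraph is
strongly connected. Fix the classes outside $Q$, and allow steps in $Q$
only. Then

\claim{{\rm(E)} There is a set of at most $N(N+1)$ states such that
every $Q$-live state is within distance $9N^2$ of one of them.}

To prove this, list the clusters of $Q$ as $c_1,\ldots,c_k$, in such a
way that each one after the first is controlled by an earlier one. Set
$U_l=\{c_1,\ldots,c_l\}$. All of $U_l$ is reachable from $c_1$ inside
$U_l$, so $U_l$ has exactly one source, and that source contains $c_1$.
For $l\ge2$, let {\em stage} $(l,\theta)$ consist of the $U_{l-1}$-live
states in which $c_l$ has class $\theta$ and $c_{l+1},\ldots,c_k$ have
class $0$. A state of stage $(l,\theta)$, $\theta\ge1$, is called
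{\em stuck} if no state of stage $(l,\theta-1)$ lies within distance
$5N$ of it.

Starting with $l=k$, suppose that $l\ge2$ and that we have a $U_l$-live
state in which $c_{l+1},\ldots,c_k$ have class $0$. By (C), at most $N$
steps in $U_l$ make $c_1$ mobile, and so bring us to some stage
$(l,\theta)$. We then lower $\theta$ repeatedly, at a cost of at most
$5N$ steps each time. If we arrive at stage $(l,0)$, we repeat the
procedure with $l-1$. There are at most $N-1$ pairs $(l,\theta)$ with
$l\ge2$ and $\theta\ge1$. Hence within $6N^2$ steps we reach either a
stuck state, or one of the at most $N+1$ states in which
$c_2,\ldots,c_k$ all have class $0$. Therefore (E) will follow from the
next assertion.

\claim{{\rm(F)} For each stage $(l,\theta)$ with $\theta\ge1$, there is
a set of at most $N+1$ states such that every stuck state of that stage
is within distance $3N^2$ of one of them.}

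Fix a stage containing a stuck state. Write $v=c_l$, $U=U_{l-1}$, and
let $D$ be the source of $U$. If $D$ is a single cluster, it has at
most $N+1$ classes, and we need only use (D) to set all the classes in
$U\setminus D$ to $0$. So assume that $D$ contains at least two
clusters.

Among the states having class $\theta$ at $v$ and class $0$ at
$c_{l+1},\ldots,c_k$, call $y$ an {\em exit} if the step
$\theta\to\theta-1$ of $v$ is open at $y$. Denote the result of that
step by $y^-$. The exit is {\em dead} if no cluster of $D$ is mobile at
$y^-$, that is, if
\begin{equation}\label{dead}
f_s(x)=0\qquad\mbox{for all sites $s$ of $D$ and all $x\in y^-$.}
\end{equation}
Every exit at distance less than $5N$ from a stuck state is dead. Each
cluster of $D$ controls another cluster of $D$, while nothing in
$U\setminus D$ controls $D$. Thus (B) gives
\begin{equation}\label{apart}
\mbox{the $D$-parts of two dead exits never differ by a single step.}
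\end{equation}

Let us first show that no cluster of $U\setminus D$ controls $v$.
Otherwise, take a shortest path in $U$ from $D$ to such a cluster $u$.
Among the clusters of the path outside $D$, only $u$ controls $v$. Let
$y$ be any state of the stage which is not an exit. Extend the path
backwards in $D$ to a mobile cluster, use (C) to perform one step of
$u$, and undo the steps made in $D$. By (B) the result is an exit. So
every state of the stage is within distance $2N$ of an exit with the
same $D$-part. Apply this to a stuck state and to its image under an
open step in $D$. We obtain two dead exits which contradict
(\ref{apart}).

Consequently, being an exit and the openness of steps in $D$ depend
only on the $D$-part of a state. Until the last paragraph of the proof
of (F), we consider only $D$-parts, and only steps in $D$.

Call an exit $z$ a {\em trap} if all the exits within distance $3N$ of
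it, including $z$, are dead. Since $v$ is controlled by a cluster of
$D$, (C) leads from a stuck state to an exit in at most $N$ steps, and
this exit is a trap. Let $S\subseteq D$ be the set of clusters
controlled by $v$. At a dead exit, all the steps of clusters in $S$ are
open, by (B), and the other clusters of $D$ are immobile. The trap just
found is $U$-live, so $S$ is nonempty. Fix $d_0\in S$. We shall prove
that a trap is determined by the class of $d_0$.

For $c\in D$ let $\delta(c)\ge1$ be the length of a shortest directed
path from $c$ to $v$ in $D\cup\{v\}$, and let $p(c)$ be the next cluster
on one such path. Put $\delta(v)=0$. Note that $c$ controls no cluster
$c'$ with $\delta(c')\le\delta(c)-2$.

Suppose that $y$ is not an exit, and that $t_h$ is a mobile cluster for
which $h=\delta(t_h)$ is least. Put $t_{i-1}=p(t_i)$, so that $t_0=v$.
Perform any open step of $t_h$, followed by arbitrary single steps of
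$t_{h-1},\ldots,t_1$ in this order. All these steps are open, and they
end at an exit. Indeed, for $1\le i<h$, the cluster $t_i$ is immobile
at $y$ and is not controlled by $t_h,\ldots,t_{i+2}$, so (B) opens all
its steps as soon as $t_{i+1}$ moves. The same reasoning applies to the
closed step of $v$. We call such a sequence of steps a {\em descent}.

For $L\subseteq D$ and a configuration $\xi$ of the sites of $L$, write
\[
\varphi_s^L(\xi)=\sum_{r\ {\rm a\ site\ of}\ L}b_{sr}\xi_r
\]
for their contribution to $f_s$. The rigidity property is as follows.

\claim{{\rm(G)} Let $h\ge0$, and let $t_h,\ldots,t_0=v$ satisfy
$t_{i-1}=p(t_i)$. Let $y,y'$ agree outside a set $L\subseteq D$ which
contains none of the $t_i$, and let $j\in L$ be mobile at $y$, with
$\delta(j)>h$. Assume that
\begin{itemize}
\item[\rm(i)] one and the same sequence of single steps of
$t_h,\ldots,t_1$ is open from $y$ and from $y'$, and ends at an exit in
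both cases (for $h=0$ this means that $y,y'$ are exits);
\item[\rm(ii)] all exits within distance $h+1$ of $y$ or $y'$ are dead;
\item[\rm(iii)] $\varphi_s^L$ is constant on $y_L\cup y'_L$ for each
site $s$ of $j$ or of $t_h$.
\end{itemize}
Then $y_j=y'_j$, and this class has only one adjacent class.}

Let $e$ be the step of $t_h$ in (i); if $h=0$, let it be the step
$\theta\to\theta-1$ of $v$. Choose $x\in y$ and a site $r\in t_h$ whoseflip realizes $e$, with $w=f_r(x)\ne0$. Choose also $x^*\in y$ and a
site $s\in j$ with $f_s(x^*)\ne0$.

Take any $\xi\in y_L\cup y'_L$, and let $\bar y\in\{y,y'\}$ satisfy
$\xi\in\bar y_L$. By (iii), replacing the $L$-part of $x^*$ by $\xi$
does not change $f_s$. Flipping $s$ in that configuration is therefore
an open step of $j$, from $\bar y$ to a state $\hat y$.

The step $e$ must be closed at $\hat y$. To see this, recall that $j$
controls none of $t_{h-1},\ldots,t_0$. If $e$ were open, the sequence
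in (i) would lead from $\hat y$ to an exit. This exit and the one
reached from $\bar y$ would differ by a step of $j$, against (ii) and
(\ref{apart}).

Now replace the $L$-part of $x$ by $\xi$, and flip $s$. The resulting
configuration lies in $\hat y$, and flipping its site $r$ realizes $e$.
So $f_r$ vanishes on it, which by (iii) and (\ref{affine}) means that
\[
w+(1-2\xi_s)\,b_{rs}=0 .
\]
As $w\ne0$, this cannot hold for both values of $\xi_s$. The bit at $s$
is thus constant on $y_j\cup y'_j$, and (A2) proves (G).

Let $z,z'$ be traps with the same class at $d_0$, and suppose that the
set $K$ of clusters at which they differ is nonempty. We claim that
\begin{equation}\label{blind}
\varphi_s^K\mbox{ is constant on }z_K\cup z'_K
\mbox{ for every site $s$ of $D\cup\{v\}$.}
\end{equation}
For a site of $D$, this follows from (\ref{dead}) by fixing the
configuration outside $K$. For a site $s$ of $v$, perform the same step
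of $d_0$ at $z$ and at $z'$. By (\ref{apart}), neither result is an
exit. Fix a configuration outside $K$ belonging to both results, chosen
by (A1) so that flipping $s$ takes $v$ to class $\theta-1$. Then $f_s$
vanishes for every choice of the $K$-part in $z_K\cup z'_K$, which
proves (\ref{blind}).

If a state $y$ has $y_K=z_K$, denote by $y'$ the state obtained by
replacing this part with $z'_K$. By (\ref{blind}), $y$ and $y'$ have the
same mobile clusters and the same open steps outside $K$, and one is an
exit exactly when the other is.

If there were a cluster $j\in K\cap S$, it would be mobile at $z$. Then
(G), applied to $z,z'$ with $h=0$ and $L=K$, would give $z_j=z'_j$.
Hence $K\cap S=\emptyset$.

Apply (C) to a shortest path in $D$ from $d_0$ to $K$. Fewer than $N$
steps, all outside $K$, take $z$ to a state $y$ at which some $j\in K$
is mobile. The same steps take $z'$ to $y'$. Every exit considered
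below is within distance $3N$ of $z$ or $z'$, and is therefore dead; in
particular, hypothesis (ii) will hold. Since $j\notin S$, neither $y$
nor $y'$ is an exit. Let $t_h,\ldots,t_1$ be the clusters of a descent
from $y$, taking $t_h=j$ if $\delta(j)$ is least among the mobile
clusters. They are also the clusters of a descent from $y'$. There are
two cases.

First suppose that no $t_i$ belongs to $K$. Then $\delta(j)>h$, and the
two descents can be taken to consist of the same steps. By
(\ref{blind}) we may apply (G) with $L=K$. It gives $y_j=y'_j$,
contradicting $j\in K$.

Otherwise, let $g$ be the least index with $t_g\in K$. The cluster
$t_1$ is mobile at the dead exit which ends a descent, so it belongs to
$S$. Thus $g\ge2$. Carry out descents from $y$ and $y'$, choosing
identical steps for $t_{g-1},\ldots,t_1$. Let $\tilde y,\tilde y'$ be
the states just after the step of $t_g$, and put
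$L=D\setminus\{t_{g-1},\ldots,t_1\}$. The descents end at dead exits
which agree outside $L$, and whose $L$-parts are $\tilde y_L$ and
$\tilde y'_L$. By (\ref{dead}), $\varphi_s^L$ is constant on
$\tilde y_L\cup\tilde y'_L$ for all sites $s$ of $D$. Also $t_g$ is
mobile at $\tilde y$, having just moved. We can therefore apply (G) to
$\tilde y,\tilde y'$, with $g-1$ in place of $h$ and $t_g$ in place of
$j$. It shows that $t_g$ has the same class in $\tilde y$ and
$\tilde y'$, and that this class has only one adjacent class. So $t_g$
had the same class in $y$ and $y'$ before it moved, contradicting
$t_g\in K$.

It follows that $z=z'$. There are thus at most $N+1$ possibilities for
the $D$-part of a trap. From a stuck state we reach one of them in at
most $N$ steps, and then set the classes in $U\setminus D$ to $0$ by
(D). This costs at most $N+2N^2\le3N^2$ steps, and completes the proofs
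of (F) and (E).

We can now bound distances without knowing which of the states in (E)
are connected to one another. Along a shortest path between two
$Q$-live states, mark vertices at intervals of $18N^2+1$. The balls of
radius $9N^2$ about the marked vertices are disjoint, and each contains
one of the states in (E). The length of the path is therefore less than
\begin{equation}\label{source}
N(N+1)(18N^2+1)\le38N^4 .
\end{equation}

Finally, let $y,y'$ be any two states in one sector of $H$. Let $U$ be
the set of clusters which are mobile at $y$ or are reachable in the
control digraph from such a cluster. The clusters outside $U$ are
immobile at $y$ and are controlled only by one another, so they remain
immobile throughout the sector. Moreover $y$ is $U$-live.

Let $Q$ be a source of $U$. In a path from $y$ to $y'$, the steps made
in $Q$ stay open when all other steps are deleted, since the rest of
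$U$ does not control $Q$. By (\ref{source}) we can change $y_Q$ into
$y'_Q$ with at most $38N^4$ steps in $Q$, where $N$ is its number of
sites. Do this for each source in turn, and then use (D) for the
remaining clusters of $U$. We reach $y'$ in at most
$38n^4+2n^2\le40n^4$ steps. In view of (\ref{lift}), we have proved the
main result.

\claim{Every sector of a two-local Hamiltonian on $n$ qubits has
diameter at most $122n^6$. In particular, every isometric cycle of its
transition graph has length at most $244n^6+1$.}

The second statement holds because an isometric cycle of length
$\lambda$ contains two vertices at distance $\lfloor\lambda/2\rfloor$.
We also note a consequence of (E) for fragmentation: if the whole
control digraph is strongly connected, at most $n(n+1)$ sectors contain
an edge which flips a single site.

\head{IV. Geometric Phases and the Sign Problem}

The {\em weight} of a walk $x^0,x^1,\ldots,x^\lambda$ in $\Gamma$ is
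\[
\prod_{i=1}^{\lambda}\bigl(-\langle x^i|H|x^{i-1}\rangle\bigr).
\]
The Hamiltonian has {\em vanishing geometric phase} if every closed
walk has positive real weight \cite{Hen, KH}.

We recall the usual spanning tree argument, which for signed graphs
goes back to Harary's notion of balance \cite{Harary}. In each sector
choose a base point and a tree of shortest paths from it. Let $\psi(x)$
be the weight of the tree path to $x$, divided by its modulus, and let
$\Psi$ be the diagonal unitary with entries $\psi(x)$. For an edge from
$x$ to $x'$, the number $-\langle x'|\Psi^\dagger H\Psi|x\rangle$ has
the same phase as the weight of the closed walk which follows the tree
to $x$, crosses the edge, and follows the tree back. If all these
closed walks have positive weight, $\Psi^\dagger H\Psi$ is stoquastic.
Conversely, conjugation by a diagonal unitary does not change the
weight of a closed walk. Combining this with section III, we obtain

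\claim{For a two-local Hamiltonian $H$ on $n$ qubits, the following are
equivalent: $H$ has vanishing geometric phase; some diagonal unitary
makes $H$ stoquastic; every closed walk of length at most $244n^6+1$
has positive real weight.}

Suppose that the local terms of $H$ are given as matrices whose entries
have rational real and imaginary parts, written in binary. Any matrix
element of $H$, and hence the weight of any walk of polynomial length,
can be computed exactly in polynomial time. A short closed walk whose
weight is not a positive real number is then an efficiently checkable
certificate that the geometric phase does not vanish, and such a
certificate always exists when it does not. Thus

\claim{Deciding whether a two-local qubit Hamiltonian has vanishing
geometric phase is coNP-complete.}

Membership in coNP has just been proved. Hardness is due to Karakashian
and Hen \cite{KH}; for completeness we give a short reduction from the
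NP-complete subset sum problem \cite{Karp}. Given integers
$k_0,k_1,\ldots,k_m$, let $\ell$ be the diagonal operator with
eigenvalue $\sum_{r=1}^m k_rx_r-k_0$ on $|x\rangle$. Add two sites
$p,q$, and put
\[
H=-(2\ell+1)X_p-(2\ell-1)X_q-X_pX_q ,
\]
where $X$, and $Z$ below, denote Pauli matrices. This Hamiltonian is
two-local, and its sectors are labelled by $x_1,\ldots,x_m$. On a
sector with $\ell\ge1$ it is stoquastic. On one with $\ell\le-1$ it
becomes stoquastic after conjugation by the parity operator $Z_pZ_q$. A
sector with $\ell=0$ contains a triangle of weight $-1$. Hence the
geometric phase vanishes exactly when no subset of $k_1,\ldots,k_m$
sums to $k_0$.

Both hypotheses of the diameter bound are needed. Consider counters
$q_0,\ldots,q_m$ with values in $\{0,1,2,3\}$, which move in unit
steps. The counter $q_0$ is free. For $i\ge1$, allow the steps
$0\leftrightarrow1$ and $2\leftrightarrow3$ of $q_i$ when $q_{i-1}=0$,
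and the step $1\leftrightarrow2$ when $q_{i-1}=3$. Induction on $m$
shows that all assignments are connected. Each passage of $q_i$ between
$0$ and $3$ contains two disjoint such passages of $q_{i-1}$, so the
diameter is at least $2^m$.

Represent each counter by the position of one particle on four qubits.
Its steps become exchanges conditioned on one further qubit, and we
obtain a sector of exponential diameter for a three-local qubit
Hamiltonian.

Alternatively, represent each counter by a row of three qutrits with
basis $\{\circ,\mathsf L,\mathsf R\}$, exactly one of which differs
from $\circ$. Always allow
$\mathsf R\,\circ\leftrightarrow\circ\,\mathsf L$ on neighbours in a
row. The three steps of the counter are the transitions
$\mathsf L\leftrightarrow\mathsf R$ on its three qutrits. The condition
$q_{i-1}=0$ says that the first qutrit of the preceding row is
$\mathsf L$, and $q_{i-1}=3$ says that its last qutrit is $\mathsf R$.
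This gives a sector of exponential diameter for a two-local qutrit
Hamiltonian.

For two-local qubit Hamiltonians we do not expect the exponent $6$ to
be optimal. The open XY chain has a sector of diameter
$\lfloor n^2/4\rfloor$, so the true exponent is at least $2$. We also
leave open whether the phases $\psi(x)$ can be chosen so as to be
computable in polynomial time.

\begin{thebibliography}{99}
\bibitem{BDOT} S. Bravyi, D. P. DiVincenzo, R. Oliveira and
B. M. Terhal, Quantum Inf. Comput. {\bf 8} (2008) 361.
\bibitem{Marshall} W. Marshall, Proc. Roy. Soc. London A {\bf 232}
(1955) 48.
\bibitem{Hen} I. Hen, Phys. Rev. Research {\bf 3} (2021) 023080.
\bibitem{MLH} M. Marvian, D. A. Lidar and I. Hen, Nature Commun.
{\bf 10} (2019) 1571.
\bibitem{Klassen} J. Klassen, M. Marvian, S. Piddock, M. Ioannou,
I. Hen and B. M. Terhal, SIAM J. Comput. {\bf 49} (2020) 1332.
\bibitem{Sala} P. Sala, T. Rakovszky, R. Verresen, M. Knap and
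F. Pollmann, Phys. Rev. X {\bf 10} (2020) 011047.
\bibitem{CMRT} N. Cancrini, F. Martinelli, C. Roberto and C. Toninelli,
Probab. Theory Related Fields {\bf 140} (2008) 459.
\bibitem{HD} R. A. Hearn and E. D. Demaine, Theoret. Comput. Sci.
{\bf 343} (2005) 72.
\bibitem{GKMP} P. Gopalan, P. G. Kolaitis, E. Maneva and
C. H. Papadimitriou, SIAM J. Comput. {\bf 38} (2009) 2330.
\bibitem{KMS} D. Kornhauser, G. Miller and P. Spirakis, Proc. 25th IEEE
Symposium on Foundations of Computer Science (1984) 241.
\bibitem{KH} A. Karakashian and I. Hen, {\em Dismantling the stoquastic
dichotomy}, arXiv:2607.18596 (2026).
\bibitem{Harary} F. Harary, Michigan Math. J. {\bf 2} (1953) 143.
\bibitem{Karp} R. M. Karp, in {\em Complexity of Computer
Computations}, Plenum, New York (1972) 85.
\end{thebibliography}
\end{document}
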